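# Deciding Summability of Hypergeometric Terms in Three Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

Gosper's algorithm decides whether a hypergeometric term in one variable is the difference of another such term. Chen and Kauers asked for an algorithm in several variables. We give one for up to three variables, with no restriction on the term or on the denominators of the certificates. The Mellin transformation turns the summand into a holonomic system on a torus, and an unknown linear denominator into a monomial curve in that torus. We prove, in every dimension, that the curves which matter lie in finitely many computable subtori. As a consequence, telescopers of minimal order can be computed for hypergeometric triple sums.

## Notations

| Symbol | Meaning |
|---|---|
| $K$ | the algebraic closure of an explicitly given finitely generated extension of $\mathbb Q$ |
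| $R$, $G$ | $R=K[x]=K[x_1,\dots,x_m]$ and $G=\mathbb Z^m$ |
| $\sigma^a$, $\Delta_i$ | the shift $x\mapsto x+a$ for $a\in G$, and $\Delta_i=\sigma_i-1$ |
| $\lvert n\rvert$ | $\max_i\lvert n_i\rvert$ for $n\in\mathbb Z^m$ |
| primitive vector | an integer vector with coprime entries |
| rational hyperplane | a set $n\cdot x=c$ with $n$ primitive and $c\in K$ |
| $H_q(G,X)$ | group homology; we write $H_0(X)=H_0(G,X)=X/\sum_i\Delta_iX$ |

## 1 Introduction

A term $T(x_1,\dots,x_m)$ is hypergeometric if all quotients $\sigma_iT/T$ lie in $K(x)$. Multiple sums over such terms occur in combinatorics and in the evaluation of Feynman integrals. Simplifying them by telescoping leads to the following task.

> **Problem $\mathsf S_m$: Summability in $m$ variables.**
>
> **Given** a hypergeometric term $T$ and $f_1,\dots,f_q\in K(x)$.
>
> **Find** a basis of the space of all $\kappa\in K^q$ for which there are *certificates* $g_1,\dots,g_m\in K(x)$ with
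> $$\sum_{j=1}^q\kappa_jf_jT=\sum_{i=1}^m\Delta_i(g_iT).$$

For $m=1$ this is solved by Gosper's algorithm [13] and its parameterized form. For $q=1$ it is Problem 9 in the list of Chen and Kauers [6].

For rational summands, Chen and Singer [7] and Hou and Wang [16] treated two variables, and Chen, Du and Fang [4] any number. The recent paper [5] extends this to the mixed case and names hypergeometric terms as the remaining goal. For proper hypergeometric terms the method of Wilf and Zeilberger [25] produces some telescoping relation, but it cannot exclude others. Partial information on denominators is obtained in [8, 17].

The difficulty is that certificates may need denominators which cannot be seen in $T$. In three variables such a denominator can come from a polynomial identity like $1+3t+3t^2+t^3=(1+t)^3$; see Example 2.2. So we meet questions on sparse polynomials of the kind studied by Schinzel [23] and by Fuchs, Mantova and Zannier [11].

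The main goal of this paper is to solve Problem $\mathsf S_3$ (Theorem 5.1). The proof covers all $m\le3$. **We do not settle the case $m\ge4$.**

Our starting point is the method of Ablinger's thesis [1]. There a sum is replaced by its inverse Mellin transform, and its relations are read off from the singularities and expansions of that transform. We apply this to the module of all admissible summands, using the algebraic Mellin transformation of Loeser and Sabbah [18]. A relation with denominator $n\cdot x-c$ becomes a solution of a differential system along the curve $(t^{n_1},\dots,t^{n_m})$. Comparing its expansions at $0$ and $\infty$ then restricts $n$.

Section 2 sets up the transformation and states the known results that we use. Section 3 proves the restriction on $n$ for all $m$. Section 4 shows that for $m\le3$ the unknown denominators can be treated one at a time. Section 5 assembles the algorithm.

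## 2 Mellin Transformation of Shift Modules

### 2.1 Definition and Structure of Shift Modules

Let $A_m$ be the algebra generated by $R$ and the shifts $\sigma^a$. The Mellin transformation is the identification
$$\sigma_i=u_i,\qquad x_i=-\theta_i,\qquad \theta_i=u_i\,\partial/\partial u_i.$$
It turns $A_m$ into the algebra of differential operators on the torus with coordinates $u_1,\dots,u_m$.

We use the following facts on holonomic $A_m$-modules $N$.

**(F1)** [15] $N$ is Noetherian, and its subquotients are holonomic. The operators of degree at most $k$ map a fixed element into a space of dimension $O(k^m)$. The characteristic variety is a finite union of conormal varieties of irreducible subvarieties $Y$ of the torus. Outside the proper ones among these $Y$, the module is a vector bundle with an integrable connection.

**(F2)** [15] Let $\mathbb DN=\operatorname{Ext}^m_{A_m}(N,A_m)$, made a left module by $u\mapsto u$, $\theta\mapsto-\theta$. This is an exact contravariant involution on holonomic modules, and it preserves the characteristic variety. Let $\iota$ be a non-characteristic embedding of a smooth curve, i.e., no nonzero characteristic covector annihilates its tangent. Then $\mathbb D\iota^*N\cong\iota^*\mathbb DN$ [15, Theorems 2.4.6 and 2.7.1].

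**(F3)** Given a presentation of $N$, Gröbner bases decide membership in submodules. They also give the characteristic variety, a presentation of $\mathbb DN$, and a basis of $K(u)\otimes N$ with its connection matrices [22].

**(F4)** The $A_{m-1}$-modules $N/(\sigma_m-1)N$ and $N/x_mN$ are holonomic. Their presentations and the quotient maps are computable. These are the restriction and integration algorithms of Oaku and Takayama [19, 22], applied after the localization algorithm [20].

In particular, $H_0(N)$ is a computable finite-dimensional $K$-space.

An element of $N$ is called *torsion* if a nonzero polynomial in $x$ annihilates it. The torsion elements form an $A_m$-submodule.

### 2.2 Relations Coming from Curves

For primitive $n\in\mathbb Z^m$ put
$$G_n=\{a\in G: n\cdot a=0\},\qquad N_n=H_0(G_n,N).$$
This is an $A_1$-module with variable $n\cdot x$. Under the Mellin transformation it is the pull-back of $N$ to the curve $u=t^n=(t^{n_1},\dots,t^{n_m})$, and $t\,d/dt$ acts as $\theta_n=\sum n_i\theta_i$.

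**Definition 2.1.** Let $W_0(N)\subseteq H_0(N)$ be the span of the images of the torsion elements of all $N_n$. Let $W_1(N)$ be the kernel of $H_0(N)\to H_0(K(x)\otimes_RN)$.

Thus $W_1(N)$ consists of the classes that become summable when arbitrary denominators are allowed. We have $W_0(N)\subseteq W_1(N)$, because a relation
$$p(n\cdot x)\,w=\sum_{a\in G_n}(\sigma^a-1)w_a$$
can be divided by the $G_n$-invariant polynomial $p(n\cdot x)$.

**Example 2.2.** The Taylor coefficients of $(1+3y_1+3y_2+y_3)^{1/3-j}$ are the terms
$$U_j=\frac{3^{x_1+x_2}\,\Gamma(4/3-j)}{\Gamma(4/3-j-x_1-x_2-x_3)\,x_1!\,x_2!\,x_3!}.$$
With $S_i=\sigma_i^{-1}$ and $\ell=x_1+2x_2+3x_3$ they satisfy
$$U_j=(1+3S_1+3S_2+S_3)U_{j+1},\qquad \ell\,U_1=-2(S_1+2S_2+S_3)U_2.$$
Take $N=A_3U_2$ and $n=(1,2,3)$. In $N_n$ we have $S_2=S_1^2$ and $S_3=S_1^3$. Hence $s=(1+S_1)^2U_1$ satisfies
$$\ell s=(1+S_1)^2\ell\,U_1+2S_1(1+S_1)U_1=0\quad\text{in }N_n.$$
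Since $U_0=2s$ in $H_0(N)$, the term $U_0$ is summable. These certificates have the denominator $\ell$, which is not a combination of two of the Gamma arguments.

## 3 Restriction to Monomial Curves

In this section $m\ge1$ is arbitrary. We say that a statement holds *for general $n$* if we can compute a finite set $\mathcal E\subset\mathbb Z^m\setminus\{0\}$ such that it holds for all primitive $n$ with $n\cdot a\ne0$ for every $a\in\mathcal E$. For instance, a general $n$ *separates* any given finite set of monomials $u^a$, meaning that their weights $n\cdot a$ are distinct.

Let $N$ be holonomic and let $M=\mathbb DN$. Fix generators $e_j$ of $M$ and put $M_0=\sum_jK[\theta]e_j$, so that $M=\sum_au^aM_0$.

We compute a nonconstant squarefree $Q\in K[u]$ without monomial factors such that:

- the hypersurface $Q=0$ contains all proper subvarieties $Y$ from (F1);
- it is singular along those of codimension at least two;
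- $E=M[1/Q]$ is free over $K[u^{\pm1},1/Q]$, with a known basis of size $r$.

For the second property we include two coprime factors vanishing on each such $Y$. For the third we include the denominators of the connection matrices and of the coordinates of the $e_j$.

For general $n$ we have $Q(t^n)\ne0$. Let $B_n$ be the set of its multiple roots in $K^*$.

### 3.1 Solutions along a Curve

A *solution along $n$* is a nonzero $K$-linear map $\varphi:M\to t^cK(t)$, for some $c\in K$, with
$$\varphi(u^ag)=t^{n\cdot a}\varphi(g),\qquad \varphi(\theta_ng)=t\frac{d}{dt}\varphi(g).$$
It extends to $E$. Orders, degrees and poles of $\varphi(g)$ refer to the rational function $t^{-c}\varphi(g)$. The degree is minus the order at $\infty$.

**Lemma 3.1.** *Suppose that $Q(t^n)\neq0$ and that $N_n$ has nonzero torsion. Then there is a solution $\varphi$ along $n$ such that no $\varphi(g)$ with $g\in M$ has a pole in $K^*\setminus B_n$.*

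*Proof.* The operator $\theta_n$ has an eigenvector in $N_n$, say with eigenvalue $-c$. It generates a copy of the simple module $t^{-c}K[t^{\pm1}]$.

The curve is non-characteristic outside $B_n$. This is clear where $Q\ne0$. At a simple root of $Q(t^n)$ the hypersurface is smooth, the characteristic covectors are multiples of $dQ$, and $dQ$ does not annihilate the tangent.

By (F2), the inclusion of our submodule dualizes outside $B_n$ to a surjection from the pull-back of $M$ onto the module generated by $t^c$. This is $\varphi$. ∎

The set $B_n$ is small. Much more general estimates of this type are proved in [9, 14]; for monomial curves a counting argument is enough.

**Lemma 3.2.** *For every rational $\varepsilon>0$ we have $\#B_n\le\varepsilon|n|$ for general $n$.*

*Proof.* The case $m=1$ is trivial, so let $m\ge2$. Put $d=\deg Q$. Let $k\ge2d$, and suppose that $n$ separates the $h(k)=\binom{k+m}{m}$ monomials of degree at most $k$.

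An irreducible common factor $P$ of $Q$ and $\theta_nQ$ would divide $\theta_nP$. Then all monomials of $P$ would have the same weight, which is impossible. So $Q$ and $\theta_nQ$ are coprime.

Put $d'=\deg\theta_nQ\le d$. By coprimality the subspace
$$Q\,K[u]_{\le k-d}+(\theta_nQ)\,K[u]_{\le k-d'}\subseteq K[u]_{\le k}$$
has codimension
$$h(k)-h(k-d)-h(k-d')+h(k-d-d')\le d^2\binom{k+m-2}{m-2}.$$

The weights lie in $[-k|n|,k|n|]$. Cover this range by $\lceil2k/\varepsilon\rceil$ intervals of length $\varepsilon|n|$. Choose $k$, independently of $n$, so that $h(k)/\lceil2k/\varepsilon\rceil$ exceeds the bound for the codimension.

Then the subspace contains a nonzero $P$ whose weights lie in a single interval. The Laurent polynomial $P(t^n)$ is nonzero, has at most $\varepsilon|n|$ roots in $K^*$, and vanishes on $B_n$. ∎

### 3.2 Expansions at Zero and Infinity

**Lemma 3.3.** *We can compute an integer $C\ge0$ with the following property. For general $n$ and every solution $\varphi$ along $n$, there are integers $\alpha,\beta$ with $\beta-\alpha\le C|n|$ and*
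$$\operatorname{ord}_0\varphi(g)\ge\alpha,\qquad\deg\varphi(g)\le\beta\qquad\text{for all }g\in M_0.$$

*Proof.* For $\nu\in K^m$ the elements $e_j,\theta_\nu e_j,\dots,\theta_\nu^re_j$ of $E$ are dependent over $K(u)$. Cramer's rule gives a nonzero operator
$$\sum_{a\in\mathcal A}u^aL_a(\theta_\nu)$$
that annihilates $e_j$ in $E$. The finite set $\mathcal A$ is computable and independent of $\nu$ and $j$.

Let $n$ separate $\mathcal A$, and let $a_0$ have the least weight among the $a$ with $L_a\neq0$. Multiplying on the left by $q(\theta)u^{-a_0}$, for any $q\in K[\theta]$, gives
$$L_{a_0}(\theta_\nu)q(\theta)e_j=-\sum_{a\ne a_0}u^{a-a_0}L_a(\theta_\nu)\,q(\theta+a-a_0)\,e_j.\tag{1}$$
Every monomial $u^{a-a_0}$ occurring on the right has positive weight.

First take $\nu=n$. Let $d_k$ be the least order at $0$ of $\varphi(qe_j)$ for $\deg q\le k$. If $d_k$ is finite, apply $\varphi$ to (1) with a $q$ attaining it. The right side has order greater than $d_k$, so $L_{a_0}(c+d_k)=0$. Hence the $d_k$ are bounded below. Since $\varphi(M_0)\ne0$, the integer
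$$\alpha=\min_{g\in M_0}\operatorname{ord}_0\varphi(g)$$
exists.

Let $\psi(g)$ be the coefficient of $t^{c+\alpha}$ in $\varphi(g)$. For some $j$ the ideal
$$\{q\in K[\theta]:\psi(qK[\theta]e_j)=0\}$$
is proper. It contains $\theta_n-c-\alpha$.

Now take for $\nu$ the $i$-th unit vector. By (1) the ideal contains the corresponding polynomial $L_{a_0}(\theta_i)$. Let $\Omega\subset K$ be the finite set of roots of all nonzero $L_a$ belonging to unit vectors; it does not depend on $n$. By the Nullstellensatz, $c+\alpha=n\cdot\gamma$ for some $\gamma\in\Omega^m$.

The same argument with the greatest weight shows that $\beta=\max_{g\in M_0}\deg\varphi(g)$ exists and that $c+\beta=n\cdot\gamma'$ with $\gamma'\in\Omega^m$. Choose a $\mathbb Q$-linear map $\pi$ from the span of $\Omega\cup\{1\}$ to $\mathbb Q$ with $\pi(1)=1$. Then
$$\beta-\alpha=\sum_in_i\,\pi(\gamma_i'-\gamma_i),$$
which yields $C$. ∎

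### 3.3 Expansions at the Remaining Points

The next proof rests on the classical fact that exponents do not move in an integrable family.

**Lemma 3.4.** *For $g\in M$ we can compute $C(g)$ such that, whenever $Q(t^n)\ne0$ and $\varphi$ is a solution along $n$, every pole of $\varphi(g)$ in $K^*$ has order at most $C(g)$.*

*Proof.* Let $K'\supseteq K$ be algebraically closed. Take $\xi\in(K'^*)^m$ and $\nu\in K'^m$ with $Q(\xi e^{\nu\tau})\ne0$ in $K'[[\tau]]$. Substituting $u_i=\xi_ie^{\nu_i\tau}$ turns $E$ into a differential module $E_{\xi,\nu}$ over $K'((\tau))$.

Let $I_{\xi,\nu}$ be the indicial polynomial at $\tau=0$ of the minimal operator annihilating $g$ in this module. Let $X(K')$ be the set of all roots of all these polynomials.

If $\varphi(g)\ne0$, the substitution $t=t_0e^\tau$ shows that $\operatorname{ord}_{t_0}\varphi(g)$ is a root of $I_{t_0^n,n}$. So it suffices to prove that $X(K)$ is finite and computable.

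*Constructibility.* After clearing a power of $Q$, the coordinates of $g,\theta_\nu g,\dots,\theta_\nu^rg$ form a matrix over $K[u^{\pm1},\nu]$. The order of the minimal operator is determined by which minors vanish after the substitution, and its coefficients are quotients of minors.

A Laurent polynomial in $u$ with $h$ terms becomes a sum of $h$ exponentials in $\tau$. By Vandermonde's determinant, this sum is zero or has order less than $h$. Hence $I_{\xi,\nu}$ is determined by finitely many Taylor coefficients, which are polynomials in $\xi^{\pm1}$ and $\nu$.

Quantifier elimination now describes $X(K')$, uniformly in $K'$, as a computable finite subset of $K$ or as the complement of one.

*Finiteness.* In the second case, for a suitable $K'$, some $I_{\xi,\nu}$ has a root $\lambda$ that is transcendental over $K$. The minimal operator then has a nonzero solution in $\tau^\lambda K'((\tau))$. So this rank one module is a subquotient of $E_{\xi,\nu}$. By the formal classification of differential modules [21, Theorem 3.1], it is also a quotient. Therefore the space $\mathcal S$ of morphisms of differential modules
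$$E_{\xi,\nu}\to\tau^\lambda K'((\tau))[\log\tau]$$
is nonzero. Its dimension over $K'$ is at most $r$.

Choose a $K$-derivation $\delta$ of $K'$ with $\delta\lambda=1$, acting coefficientwise on series. Since $E$ is integrable, $\delta$ extends to $E_{\xi,\nu}$ and commutes with $d/d\tau$. It also extends to the target, commuting with $d/d\tau$, by
$$\delta\tau^\lambda=\tau^\lambda\log\tau,\qquad\delta\log\tau=0.$$
The map $\Phi\mapsto\delta\Phi-\Phi\delta$ sends $\mathcal S$ to itself. It raises the degree in $\log\tau$ of each nonzero element by one. This contradicts $\dim\mathcal S<\infty$. ∎

### 3.4 Computation of the Relations

**Theorem 3.5.** *We can compute a nonzero $p\in K[\theta]$ such that the decidable condition*
$$M=A_m\,pM_0\tag{2}$$
*implies that $N_n$ is torsion-free for general $n$. Condition (2) holds whenever $N$ is torsion-free.*

*Proof.* Put $J=C+1$, with $C$ from Lemma 3.3. The algebra generated by $K[\theta]$ and $u_i^J$ has growth of order $m+1$. By (F1) it contains a nonzero annihilator of $e_j$, which can be found by search. Dividing by its lowest power of $u_i$ gives a nonzero polynomial in $\theta$ that maps $e_j$ into $\sum_{k\ge J}u_i^kM_0$. The same holds for $u_i^{-1}$.

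Let $p$ be the product of all these polynomials. Since $K[\theta]u^a=u^aK[\theta]$, we obtain
$$pM_0\subseteq\sum_{k\ge J}u_i^{\pm k}M_0\qquad\text{for each }i\text{ and each sign.}\tag{3}$$

Assume (2). Then $pM_0$ spans $K(u)\otimes M$, so we can find a basis $g_1,\dots,g_r$ inside $pM_0$. For general $n$ its determinant relative to the basis of $E$ does not vanish identically on the curve.

Suppose that $N_n$ has nonzero torsion, and take $\varphi$ from Lemma 3.1. Then $\varphi(g_k)\ne0$ for some $k$. Use (3) with $\pm n_i=|n|$. Together with Lemma 3.3 it gives
$$\operatorname{ord}_0\varphi(g_k)\ge\alpha+J|n|,\qquad \deg\varphi(g_k)\le\beta\le\alpha+C|n|.$$
Hence $\varphi(g_k)$ has at least $|n|$ poles in $K^*$, counted with multiplicity.

By Lemmas 3.1 and 3.4 it has at most $C(g_k)\,\#B_n$ such poles. By Lemma 3.2 this number is less than $|n|$ for general $n$. This contradiction proves the first statement.

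Finally, $M'=M/A_mpM_0$ is a torsion module. The functor $\operatorname{Ext}$ commutes with the flat localization that inverts $R\setminus\{0\}$, so $\mathbb DM'$ is torsion as well. By (F2) it is a submodule of $N$. If $N$ is torsion-free, then $M'=0$. ∎

**Proposition 3.6.** *For a holonomic $A_m$-module $N$ we can compute a subspace $W(N)\subseteq H_0(N)$ with*
$$W_0(N)\subseteq W(N)\subseteq W_1(N).$$

*Proof.* We proceed recursively.

1. BASE CASE: If $m=0$, return $0$.
2. DIVIDE: Enumerate the torsion elements of $N$ and factor out the submodule generated so far. Stop as soon as the quotient $\bar N$ satisfies (2). Let $\mathcal E$ be the exceptional set from Theorem 3.5, with its vectors scaled to be primitive.
3. CONQUER: For each $a\in\mathcal E$, compute $W(\bar N^a)$ for the holonomic $A_{m-1}$-module $\bar N^a=\bar N/(\sigma^a-1)\bar N$. Here $H_0(\bar N^a)=H_0(\bar N)$.
4. COMBINE: Return the preimage of $\sum_aW(\bar N^a)$ in $H_0(N)$.

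Step 2 stops at the latest when the finitely generated torsion submodule is exhausted.

A torsion element of $N_n$ maps to a torsion element of $\bar N_n$. This is zero unless $n\cdot a=0$ for some $a\in\mathcal E$, and in that case $\bar N_n=(\bar N^a)_n$. The first inclusion follows by induction.

For the second, the variables of $\bar N^a$ are the $\sigma^a$-invariant linear forms in $x$. Inverting polynomials in them commutes with the quotient by $\sigma^a-1$, so $W_1(\bar N^a)\subseteq W_1(\bar N)$. Moreover, $K(x)\otimes N=K(x)\otimes\bar N$, so $W_1(N)$ is the preimage of $W_1(\bar N)$. ∎

## 4 Denominators of the Certificates

### 4.1 Definition and Structure of Hypergeometric Modules

By the Ore–Sato theorem [3] and the reflection formula, a hypergeometric term has the same shift quotients as a rational multiple of
$$T_0=z^x\prod_{i=1}^l\Gamma(\lambda_i)^{-d_i},\qquad\lambda_i=\ell_i(x)+c_i.$$
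Here $z\in(K^*)^m$, $c_i\in K$, the $d_i$ are positive integers, and the $\ell_i$ are primitive integer linear forms. We merge factors so that the families of hyperplanes $\{\lambda_i\in\mathbb Z\}$ are pairwise distinct. The Gamma symbols only encode shift quotients. Put $V=K(x)T_0$.

For an irreducible hypersurface $D$, define
$$\operatorname{ord}_D(fT_0)=\operatorname{ord}_Df+\begin{cases}d_i&\text{if }D=\{\lambda_i=-j\}\text{ with an integer }j\ge0,\\0&\text{otherwise.}\end{cases}$$
Then $\operatorname{ord}_D(\sigma^aw)=\operatorname{ord}_{D+a}(w)$.

Let $\mu\ge0$ be a $G$-invariant integer function on hypersurfaces, supported on finitely many orbits of rational hyperplanes. Define the $A_m$-module
$$N(\mu)=\{w\in V:\operatorname{ord}_Dw\ge-\mu(D)\text{ for all }D\}.$$
Its localization at an irreducible subvariety $Z$ is $R_Z\,hT_0$, where $h$ is a product of powers of equations of hyperplanes through $Z$. Hence $N(\mu)$ is flat over $R$, and $K(x)\otimes N(\mu)=V$.

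Let $V_{\rm lin}$ be the union of all $N(\mu)$. It is obtained from $RT_0$ by inverting the equations of all rational hyperplanes.

**Lemma 4.1.** *The module $N(\mu)$ is holonomic. We can compute a presentation of it and express given elements in that presentation.*

*Proof.* First take one variable $s$, the term $\Gamma(s)^{-d}$ with $d\ge0$, and pole order $\mu$ at the integers. The elements
$$e_k=\Gamma(s+k)^{-d}(s+k-1)^{-\mu}$$
satisfy
$$(s+k)^{d+\mu}e_{k+1}=(s+k-1)^\mu e_k\qquad(k\in\mathbb Z).$$
Consider the $K[s]$-module with these generators and relations. Localized at $s=1-k_0$, it is free on $e_{k_0}$, which has order $-\mu$ there. Localized at a non-integer, it is free on $e_0$. So in this case
$$N(\mu)=A_1\big/A_1\bigl(s^{d+\mu}\sigma-(s-1)^\mu\bigr).$$

In general, add factors with $d_i=0$ for the remaining orbits in the support of $\mu$. Take the tensor product over $K$ of the univariate modules in variables $s_1,s_2,\dots$ and of $K[x]z^x$. It is holonomic, with a known presentation.

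Each univariate module is a directed union of free modules of rank one. Therefore the quotient of the tensor product by all $s_i-\lambda_i(x)$ is the product of the corresponding fractional modules, which is $N(\mu)$. The forms $s_i-\lambda_i(x)$ and $x_j$ are unimodular coordinates, so (F4) applies. ∎

### 4.2 Rationality along Lines

Call $T_0$ *degenerate* if there is a primitive $v$ with $z^v=1$ and $\ell_i(v)=0$ for all $i$. For the rest of Section 4 we assume that $T_0$ is not degenerate.

Let $\Sigma$ be the set of all hyperplanes
$$a\lambda_i+b\lambda_j=p,\qquad a,b,p\in\mathbb Z,\quad|a|,|b|\le l,\quad a\ell_i+b\ell_j\ne0.$$
It consists of finitely many orbits.

Let $Z$ be a line with primitive direction $v$, defined over an algebraically closed field $K'\supseteq K$. Choose affine coordinates $(s,\epsilon_1,\dots,\epsilon_{m-1})$ such that $Z=\{\epsilon=0\}$ and $\sigma^v$ is $s\mapsto s+1$. Put $\rho=\sigma^vT_0/T_0$.

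The next proof uses discrete residues, as in the rational case [7].

**Lemma 4.2.** *Let $B\neq0$ be a finite-dimensional quotient of $K'[[\epsilon]]$. Suppose that $\rho=g/\sigma^vg$ for a unit $g$ of $K'(s)\otimes B$. Then a product of fewer than $l$ equations of hyperplanes of $\Sigma$, each containing $Z$, is zero in $B$.*

*Proof.* Put $k_i=\ell_i(v)$. Suppose that all $k_i$ vanish, so that $\rho=z^v$. Reducing modulo $\epsilon$ and letting $s\to\infty$ gives $z^v=1$, which is excluded.

For $k_i\ne0$ write $\lambda_i=k_i(s+b_i)+a_i$, with $a_i\in K'$ and $b_i$ a linear form in $\epsilon$. Put
$$X_i=\{\omega\in K'/\mathbb Z: k_i\omega+a_i\in\mathbb Z\}.$$
Then $\#X_i=|k_i|$ and $\#(X_i\cap X_j)\le\gcd(k_i,k_j)$. Moreover,
$$\frac{\partial_s\rho}{\rho}=-\sum_{k_i\ne0}d_i\operatorname{sign}(k_i)\sum_{p}\frac1{s+(a_i+p)/k_i+b_i},$$
where $p$ runs over $|k_i|$ consecutive integers.

By hypothesis this is a $\sigma^v$-difference in $K'(s)\otimes B$. For a difference, the coefficients of the poles of any fixed order sum to zero on each class modulo $\mathbb Z$. Expanding in the nilpotent elements $b_i$, we obtain
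$$\sum_{i:\ \omega\in X_i}d_i\operatorname{sign}(k_i)\,b_i^{\,e}=0\quad\text{in }B\qquad(\omega\in K'/\mathbb Z,\ e\ge0).\tag{4}$$

Choose $i$ with $|k_i|$ maximal. The sets $X_j$ with $\gcd(k_i,k_j)<|k_i|/l$ do not cover $X_i$. Take $\omega\in X_i$ outside them, and let $\mathcal J=\{j\ne i:\omega\in X_j\}$. Combining the equations (4) with the coefficients of the polynomial $\prod_{j\in\mathcal J}(X-b_j)$ gives
$$\prod_{j\in\mathcal J}(b_i-b_j)=0\quad\text{in }B.$$

Fix a representative of $\omega$ and put $p_j=k_j\omega+a_j\in\mathbb Z$ for $j\in\mathcal J\cup\{i\}$. Then
$$b_i-b_j=\frac{\lambda_i-p_i}{k_i}-\frac{\lambda_j-p_j}{k_j}.$$
This linear form in $\epsilon$ is nonzero, because the two families of hyperplanes are distinct. After division by their gcd, both $k_i$ and $k_j$ have absolute value at most $l$. So $b_i-b_j$ defines a hyperplane of $\Sigma$ containing $Z$. ∎

### 4.3 Separating the Unknown Denominators

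From now on let $m\le3$. For an irreducible subvariety $Z$ let $G_Z$ be its stabilizer in $G$. Then $Z$ is a union of lines in every direction of $G_Z$. Consequently:

- a point has trivial stabilizer;
- a curve has trivial stabilizer unless it is a line with rational direction;
- a hypersurface which is not a rational hyperplane has stabilizer $0$ or $\mathbb Zv$ with $v$ primitive.

We call hypersurfaces of the last kind *irrational*.

We use two standard facts on group homology. If $G$ permutes the summands of $X=\bigoplus_ZX_Z$, then by Shapiro's lemma
$$H_q(G,X)=\bigoplus_{Z\bmod G}H_q(G_Z,X_Z).$$
Also, $H_1(\mathbb Zv,X)$ is the space of $\sigma^v$-invariants, and $H_q$ vanishes above the rank of the group.

The Cousin complex of the regular ring $R$ is an injective resolution of $R$ [24]. Tensoring it with the flat module $N=N(\mu)$ gives the exact sequence of $G$-modules
$$0\to N\to V\to C^1\to C^2\to C^3\to0,\qquad C^p=\bigoplus_{\operatorname{codim}Z=p}C_Z(N).\tag{5}$$
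Here $C_Z(N)=H^p_Z(R_Z)\otimes_RN$ is local cohomology at the generic point of $Z$, and $C^p=0$ for $p>m$. For a hypersurface $D$ we have $C_D(N)=V/N_D$.

For a hyperplane $D=\{\lambda=0\}$, the part supported on $D$ computes local cohomology along $D$. This gives the exact sequence of $G_D$-modules
$$0\to N[1/\lambda]/N\to C_D(N)\to C^2_D\to C^3_D\to0,\tag{6}$$
where $C^p_D$ consists of the summands with $Z\subset D$.

Let $N'=N(\mu')$, where $\mu'=\mu+l$ on $\Sigma$ and $\mu'=\mu$ elsewhere.

**Lemma 4.3.**

1. *If $D$ is irrational and $G_D=\mathbb Zv$, then $\sigma^v-1$ preserves the pole order of every nonzero element of $C_D(N)$.*
2. *If $Z$ has codimension two, then $H_1(G_Z,C_Z(N))\to H_1(G_Z,C_Z(N'))$ is zero.*

*Proof.* (1) Otherwise the leading coefficient $g\in K(D)^*$ satisfies $\rho\,\sigma^vg=g$. Write $K(D)=k(s)$, where $k$ is the function field of the base of the cylinder $D$. Apply Lemma 4.2 to the generic line of $D$, with $B=K'=\bar k$. It follows that $D$ is a hyperplane of $\Sigma$, a contradiction.

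(2) We may assume that $m=3$ and that $Z$ is a line with primitive direction $v$. The generator $hT_0$ of $N_Z$ has a $\sigma^v$-invariant factor $h$. Further,
$$H^2_Z(R_Z)=K(s)\otimes_KH,\qquad H=H^2_{(\epsilon)}(K[\epsilon]),$$
and $\sigma^v$ acts only on $K(s)$.

Let $w\otimes hT_0\ne0$ be invariant, so that $\rho\,\sigma^vw=w$. Then $R_Zw$ is a finite-dimensional $\sigma^v$-stable $K(s)$-subspace. Its reduced echelon basis is invariant and hence constant. So $R_Zw=K(s)\otimes H'$ for a $K[\epsilon]$-submodule $H'\subset H$.

By Nakayama's lemma $H'$ is cyclic, say $H'=K[\epsilon]w_0\cong B$. Then $w=gw_0$ for a unit $g$ of $K(s)\otimes B$, and $\rho\,\sigma^vg=g$.

By Lemma 4.2, a product of fewer than $l$ equations of planes of $\Sigma$ through $Z$ annihilates $w$. If $h'T_0$ generates $N'_Z$, this product divides $h/h'$. Hence $w\otimes hT_0=(h/h')w\otimes h'T_0$ is zero in $C_Z(N')$. ∎

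**Proposition 4.4.** *An element $w\in N$ is summable in $V$ if and only if its class in $H_0(N')$ lies in $W(N')$.*

*Proof.* One direction follows from $W(N')\subseteq W_1(N')$.

Conversely, let $w$ be summable. Its class in $H_0(N)$ is the boundary $\partial\xi$ of some $\xi\in H_1(G,V/N)$. Let $\xi_D\in H_1(G_D,C_D(N))$ be the components of its image in $H_1(G,C^1)$. By Lemma 4.3(1), $\xi_D=0$ for irrational $D$. We denote images under $N\to N'$ by a prime.

Let $D=\{\lambda=0\}$ be a rational hyperplane. In (6) for $N'$, let $Y_D$ be the kernel of $C_D^2\to C_D^3$. Since $H_2(G_D,C^3_D)=0$, the map
$$H_1(G_D,Y_D)\to H_1(G_D,C^2_D)$$
is injective. By Lemma 4.3(2), $\xi'_D$ has zero image in the latter group. Hence $\xi_D'$ lifts to some
$$\eta_D\in H_1(G_D,N'[1/\lambda]/N').$$

In (5) for $N'$, let $Y$ be the kernel of $C^2\to C^3$. Since $H_3(G,C^3)=0$ and $H_2(G,C^2)=0$, we have $H_2(G,Y)=0$. So $H_1(G,V/N')\to H_1(G,C^1)$ is injective. It follows that $\xi'$ is the sum of the images of the finitely many $\eta_D$.

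The class of $w$ in $H_0(N')$ is therefore the sum of the images of the $\partial\eta_D$. Each $\partial\eta_D$ lies in the kernel of
$$H_0(G_D,N')\to H_0(G_D,N'[1/\lambda])=H_0(G_D,N')[1/\lambda].$$
So it is a torsion element of $N'_n$, where $n$ is the normal vector of $D$. Thus the class of $w$ lies in $W_0(N')\subseteq W(N')$. ∎

It remains to treat summands with irrational poles.

**Lemma 4.5.** *An element $w\in V$ lies in $V_{\rm lin}+\sum_i\Delta_iV$ if and only if its image in*
$$\bigoplus_{D\text{ irrational},\ \bmod G}H_0(G_D,\,V/R_DT_0)$$
*is zero.*

*Proof.* Invert the equations of all rational hyperplanes in (5). This removes the summands for which $Z$ lies in a rational hyperplane, in particular all points and all lines with rational direction. We are left with
$$0\to V/V_{\rm lin}\to\bigoplus_{D\text{ irrational}}V/R_DT_0\to C\to0.$$
The group $G$ permutes the summands of $C$ freely, so $H_1(G,C)=0$. Hence $H_0(V/V_{\rm lin})$ injects into the stated sum. ∎

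## 5 Finding the Telescoping Relations

We need three further known algorithms:

- Shift equivalence and stabilizers of polynomials are computable [4].
- The multiplicative relations among finitely many elements of $K^*$ are computable [10, 12].
- All rational solutions of a first-order linear difference system in one variable are computable [2].

Unknown constants $\kappa_j$ on the right side of such a system are treated as further unknowns with $\sigma\kappa_j=\kappa_j$. If the constant field is a rational function field over $K$, comparing coefficients then selects the solutions with $\kappa\in K^q$.

**Theorem 5.1.** *There is an algorithm that solves Problem $\mathsf S_m$ for $m\le3$ and computes certificates for the basis vectors.*

*Proof.* We use induction on $m$. Write the input as $w_1,\dots,w_q\in V=K(x)T_0$.

Compute the lattice of all $v\in G$ with $z^v=1$ and $\ell_i(v)=0$ for all $i$. It contains a primitive vector exactly when the entries of a basis have gcd $1$. So we can decide whether $T_0$ is degenerate.

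*Case 1: $T_0$ is not degenerate.*

1. **Irrational poles.** Compute the space of all $\kappa$ for which $\sum\kappa_jw_j$ satisfies the condition of Lemma 4.5. Only finitely many orbits occur. For each of them, shift the polar parts to one representative $D$ and add them.

   If $G_D=0$, the sum must vanish. If $G_D=\mathbb Zv$, it must equal $(\sigma^v-1)y$ for some $y\in V/R_DT_0$. Lemma 4.3(1) bounds the pole order $e$ of $y$. In suitable coordinates $D$ is given by a polynomial $P(y_1,y_2)$ of positive degree in $y_2$, and $\sigma^v$ shifts a third coordinate $s$. Then $y$ ranges over a copy of $K(y_1,s)[y_2]/(P^e)$. This gives a finite first-order difference system over $K(y_1)(s)$.

2. **Reduction.** For each basis vector of this space, search for an element of $V_{\rm lin}$ that differs from $\sum\kappa_jw_j$ by a summable term. The search ends by Lemma 4.5.

3. **Transformation.** Choose $\mu$ such that $N(\mu)$ contains these elements. Compute $N'$ by Lemma 4.1 and $W(N')$ by Proposition 3.6.

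4. **Linear algebra.** Return the combinations whose classes in $H_0(N')$ lie in $W(N')$. By Proposition 4.4 these are exactly the summable ones.

*Case 2: $T_0$ is degenerate.* After a unimodular change of variables, $\sigma_mT_0=T_0$ and all shift quotients lie in $F=K(x_1,\dots,x_{m-1})$. As in the rational case [4, 7], partial fractions in $x_m$ give
$$V=F[x_m]T_0\oplus\bigoplus_{P,\ e\ge1}V_{P,e},\qquad V_{P,e}=\{aP^{-e}T_0:a\in F[x_m],\ \deg a<\deg P\}.$$
Here $P$ runs over the monic irreducible polynomials in $F[x_m]$.

The operator $\Delta_m$ is surjective on the first summand, and $G$ permutes the others. By Shapiro's lemma it remains to test classes in finitely many spaces $H_0(G_P,V_{P,e})$. The stabilizer $G_P$ acts faithfully on $F$ by translations.

- If $G_P=0$, this is a zero test.
- If $G_P$ has rank one, it is a first-order difference system in one variable.
- If $G_P$ has rank two, then $m=3$ and $P$ is linear. So $V_{P,e}$ has dimension one over $F$. After a linear change of variables, this is an instance of $\mathsf S_2$.

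We intersect the resulting subspaces of $K^q$.

In both cases certificates are now known to exist for the basis vectors, so enumeration finds them. ∎

For a hypergeometric term $T(k,x_1,x_2,x_3)$, a *telescoper* of order at most $d$ is a nonzero vector $(\kappa_0,\dots,\kappa_d)\in K(k)^{d+1}$ such that
$$\sum_{j=0}^d\kappa_j(k)\,T(k+j,x)=\sum_{i=1}^3\Delta_i(g_iT)\quad\text{with }g_i\in K(k,x).$$

**Corollary 5.2.** *All telescopers of order at most $d$ are computable. If $T$ has a telescoper, then one of minimal order is computable. This applies to every proper hypergeometric term.*

*Proof.* Apply Theorem 5.1 over the algebraic closure of $K(k)$, with $f_j=T(k+j,x)/T(k,x)$. A $K(k)$-linear projection of that field onto $K(k)$ commutes with the shifts in $x$. So the solutions and their certificates descend to $K(k)$. Trying $d=0,1,2,\dots$ gives the minimal order. Proper terms have telescopers by [25]. ∎

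**Remark 5.3.** The algorithm uses exhaustive searches and quantifier elimination. We claim no complexity bound, and it has not been implemented.

**Remark 5.4.** Sections 3, 4.1 and 4.2 hold for every $m$. The restriction $m\le3$ enters in Section 4.3, where subvarieties of codimension two must have stabilizers of rank at most one. For $m\ge4$ they can carry first homology that Lemma 4.2 does not control, and the problem remains open.

## Bibliography

[1] J. Ablinger. *Computer Algebra Algorithms for Special Functions in Particle Physics.* PhD thesis, Linz, 2012. arXiv:1305.0687.

[2] S. A. Abramov and M. A. Barkatou. Rational solutions of first order linear difference systems. *Proc. ISSAC 1998*, 124–131.

[3] S. A. Abramov and M. Petkovšek. On the structure of multivariate hypergeometric terms. *Adv. Appl. Math.* 29 (2002).

[4] S. Chen, L. Du and H. Fang. Symbolic summation of multivariate rational functions. *Found. Comput. Math.* (2025).

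[5] S. Chen, L. Du, H. Fang and Y. Wang. On the summability problem of multivariate rational functions in the mixed case. arXiv:2602.03289.

[6] S. Chen and M. Kauers. Some open problems related to creative telescoping. *J. Syst. Sci. Complex.* 30 (2017). Problem numbers refer to arXiv:1609.03768.

[7] S. Chen and M. F. Singer. On the summability of bivariate rational functions. *J. Algebra* 409 (2014).

[8] W. Y. C. Chen, Q.-H. Hou and Y.-P. Mu. The telescoping method for double summations. *J. Comput. Appl. Math.* 196 (2006).

[9] P. Corvaja and U. Zannier. Some cases of Vojta's conjecture on integral points over function fields. *J. Algebraic Geom.* 17 (2008).

[10] H. Derksen, E. Jeandel and P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39 (2005).

[11] C. Fuchs, V. Mantova and U. Zannier. On fewnomials, integral points, and a toric version of Bertini's theorem. *J. Amer. Math. Soc.* 31 (2018).

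[12] G. Ge. *Algorithms Related to Multiplicative Representations of Algebraic Numbers.* PhD thesis, Berkeley, 1993.

[13] R. W. Gosper. Decision procedure for indefinite hypergeometric summation. *Proc. Natl. Acad. Sci. USA* 75 (1978), 40–42.

[14] J. Guo, C.-L. Sun and J. T.-Y. Wang. On Pisot's $d$-th root conjecture for function fields and related GCD estimates. *J. Number Theory* 231 (2022).

[15] R. Hotta, K. Takeuchi and T. Tanisaki. *D-Modules, Perverse Sheaves, and Representation Theory.* Birkhäuser, 2008.

[16] Q.-H. Hou and R.-H. Wang. An algorithm for deciding the summability of bivariate rational functions. *Adv. Appl. Math.* 64 (2015).

[17] M. Kauers and C. Schneider. Partial denominator bounds for partial linear difference equations. *Proc. ISSAC 2010.* arXiv:1005.0602.

[18] F. Loeser and C. Sabbah. Équations aux différences finies et déterminants d'intégrales de fonctions multiformes. *Comment. Math. Helv.* 66 (1991).

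[19] T. Oaku and N. Takayama. Algorithms for D-modules: restriction, tensor product, localization, and local cohomology groups. *J. Pure Appl. Algebra* 156 (2001).

[20] T. Oaku, N. Takayama and U. Walther. A localization algorithm for D-modules. *J. Symbolic Comput.* 29 (2000).

[21] M. van der Put and M. F. Singer. *Galois Theory of Linear Differential Equations.* Springer, 2003.

[22] M. Saito, B. Sturmfels and N. Takayama. *Gröbner Deformations of Hypergeometric Differential Equations.* Springer, 2000.

[23] A. Schinzel. On the number of terms of a power of a polynomial. *Acta Arith.* 49 (1987).

[24] R. Y. Sharp. The Cousin complex for a module over a commutative Noetherian ring. *Math. Z.* 112 (1969).

[25] H. S. Wilf and D. Zeilberger. An algorithmic proof theory for hypergeometric (ordinary and "q") multisum/integral identities. *Invent. Math.* 108 (1992).
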